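\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\dist}{dist}
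\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Pathwise stochastic stability]{On pathwise stochastic stability of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^{1+\alpha}$ map of a compact manifold, perturbed by small noise. Suppose that the stationary measures converge to $\mu$ in total variation, or at a polynomial rate in the Wasserstein distance. We show that $\mu$ satisfies Pesin's entropy formula and that the entropy of the noisy orbits converges. If $(f,\mu)$ is Bernoulli, then almost every noisy orbit is followed forever, outside a set of times of small density, by a true orbit whose law is exactly $\mu$. No hyperbolicity, tail estimate or rate of mixing is assumed. In particular, a volume preserving map is stable in this pathwise sense if and only if it is Bernoulli. For hyperbolic zero-noise limits we give a necessary and sufficient condition.
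\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the relation between the orbits of a smooth map and those of its small random perturbations. Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d$ and volume $|M|=1$. We embed $M$ isometrically in some $\R^D$ and regard the derivative of a map of $M$ as a $D\times D$ matrix which vanishes on the normal space. Fix $\alpha\in(0,1]$ and $L\ge2$, and let $\Omega$ be the set of $C^1$ maps $g\colon M\to M$ such that for all $x,y$,
$$\|Dg(x)\|\le L,\qquad \|Dg(x)-Dg(y)\|\le L\dist(x,y)^\alpha .$$
These maps need not be invertible and may have critical points. Put
$$\dist_1(g,f)=\sup_x\max\{\dist(g(x),f(x)),\|Dg(x)-Df(x)\|\}.$$
A {\em regular noise} for $f\in\Omega$ is a family of Borel probability measures $\theta_\eps$ on $\Omega$ such that
\begin{enumerate}
\item[(N1)] $\int\dist_1(g,f)\,d\theta_\eps(g)\le L\eps$;
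\item[(N2)] $\theta_\eps\{g: g(x)\in E\}\le L\eps^{-L}|E|^{1/L}$ for each $x\in M$ and each Borel set $E$.
\end{enumerate}
On the torus $\T^d$, additive noise $g=f+\eps\xi$ with $\xi$ Gaussian or uniform on a ball is regular for $L$ large. The conditions are modelled on \cite[Remark 1.1]{SvS}.

A noisy orbit is a sequence $X_{i+1}=g_i(X_i)$, where the $g_i$ are independent with law $\theta_\eps$. Let $\mu_\eps$ be a stationary measure of this Markov chain, let $\PP_\eps$ be the law on $M^\Z$ of the stationary chain, and let $\sigma$ be the shift. The chain is {\em Doeblin} if, for some $N$, all its $N$-step transition probabilities dominate one non-zero measure. An invariant measure $\mu$ is {\em stochastically stable} if $\mu_\eps\to\mu$ weakly as $\eps\to0$, and {\em strongly} so if the convergence holds in total variation. Shen and van Strien \cite{SvS} proved strong stochastic stability for expanding circle maps with neutral fixed points.

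These notions describe a noisy orbit at one time, or at a bounded number of times. A noisy orbit and the true orbit with the same initial point typically separate after about $\log(1/\eps)$ steps, and one would like to know that beyond this time the noisy orbit is still a good substitute for a true one. Stochastic stability is meant to replace structural stability \cite{Pa}, and the following notion supplies the analogue of the conjugacy.

\begin{definition}
The system $(f,\mu)$ is {\em pathwise stochastically stable} if for all small $\eps$ there are measurable maps $\pi_\eps\colon M^\Z\to M$ such that
$$\pi_\eps\circ\sigma=f\circ\pi_\eps\ \ \PP_\eps\text{-a.e.},\qquad(\pi_\eps)_*\PP_\eps=\mu,\qquad
\lim_{\eps\to0}\int\dist(\pi_\eps(\bfx),x_0)\,d\PP_\eps(\bfx)=0 .$$
\end{definition}

If $\PP_\eps$ is ergodic, then for almost every noisy orbit $\bfx$ the point $z=\pi_\eps(\bfx)$ satisfies
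$$\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\dist(f^i(z),x_i)=o(1)\quad\text{as }\eps\to0.$$
The essential requirement is that $z$ has law $\mu$. A shadowing lemma produces some true orbit, which in general is not typical. Here typical noisy orbits and typical true orbits are matched with each other.

We say that $\mu_\eps\to\mu$ {\em at polynomial scale} if there are $a>0$ and couplings $(X,Z)$ of $\mu_\eps$ and $\mu$ such that the probability of $\dist(X,Z)>\eps^a$ tends to zero. This holds if $\mu_\eps\to\mu$ in total variation, however slowly. It also holds if the Wasserstein distance is $O(\eps^b)$ for some $b>0$, which allows singular $\mu$.

Let $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ be the Lyapunov exponents of $f$ and put $\Lambda=\int\sum_i\lambda_i^+\,d\mu$. For a finite Borel partition $\cP$ of $M$, let $h_\eps(\cP)$ be the entropy of the stationary process $(\cP(X_i))_{i\in\Z}$. We call $(f,\mu)$ {\em Bernoulli} if its natural extension is isomorphic to a Bernoulli shift.

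\begin{mainthm}
Consider $f\in\Omega$ with a regular noise, and assume that $\mu_\eps\to\mu$ at polynomial scale. Then:
\begin{enumerate}
\item $\mu$ satisfies Pesin's formula $h_\mu(f)=\Lambda$.
\item $h_\eps(\cP)\to h_\mu(f,\cP)$ for every finite partition $\cP$ with $\mu(\partial\cP)=0$.
\item If $(f,\mu)$ is Bernoulli and the $\PP_\eps$ are ergodic, then $(f,\mu)$ is pathwise stochastically stable.
\end{enumerate}
Conversely, if the chains are Doeblin and $(f,\mu)$ is pathwise stochastically stable, then it is Bernoulli.
\end{mainthm}

For diffeomorphisms, (1) says that $\mu$ is an SRB measure \cite{LY1,Br}. Weak convergence alone does not give this, as the Dirac measure at the saddle of a figure-eight attractor shows. For hyperbolic $\mu$ we can say exactly what has to be added to weak convergence. Let $\wedge A$ denote the action of $A$ on the full exterior algebra, so that $\|\wedge A\|$ is the product of the singular values of $A$ which exceed one. Put $c_0=\alpha/(4\log(4L^2))$.

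\begin{theorem}\label{thm:criterion}
Consider $f\in\Omega$ with a regular noise. Assume that $\mu_\eps\to\mu$ weakly, where $\mu$ is ergodic and has no zero exponent. Fix $c\in(0,c_0]$ and put $n_\eps=\lfloor c\log(1/\eps)\rfloor$. Then statements (1) and (2) both hold if and only if
\begin{equation}\label{eq:E}
\lim_{\eps\to0}\frac1{n_\eps}\int\log\|\wedge Df^{n_\eps}\|\,d\mu_\eps=\Lambda ,
\end{equation}
and in this case (3) holds too. If the chains are Doeblin, then $(f,\mu)$ satisfies Pesin's formula and is pathwise stochastically stable if and only if it is Bernoulli and satisfies \eqref{eq:E}.
\end{theorem}

We give three applications. The first has no assumption on the stationary measures. A {\em centred elliptic noise} on $\T^d$ is given by $g=(\mathrm{id}+\eps v)\circ f$, where $v$ is a random vector field with $\E v=0$ and, for some constant $K$, $\|v\|_{C^{1+\alpha}}\le K$ and each $v(y)$ has a density which is at most $K$ everywhere and at least $1/K$ on $\{|s|<1/K\}$. Such a noise is regular for $L$ large. It need not preserve volume.

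\begin{coro}\label{cor:conservative}
Let $f\in\Omega$ preserve volume. Assume either that the noise is regular, consists of volume preserving maps and gives Doeblin chains, or that $M=\T^d$ and the noise is centred elliptic. Then $(f,\Leb)$ is pathwise stochastically stable if and only if it is Bernoulli.
\end{coro}

By Pesin's theorem \cite{Pe}, this applies to every weakly mixing volume preserving $C^{1+\alpha}$ diffeomorphism with non-zero exponents. An example is Katok's map \cite{Ka}, which has a neutral fixed point. An ergodic translation of $\T^d$, on the other hand, is strongly but not pathwise stochastically stable. Statement (2) needs no ergodicity, so it holds for the standard map with additive noise at every parameter.

\begin{coro}\label{cor:weak}
In the setting of Theorem~\ref{thm:criterion}, condition \eqref{eq:E} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The integrated sum of the positive exponents of the random system tends to $\Lambda$.
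\item[(b)] There are a compact set $U\supset f(U)$ with $\mu_\eps(U)=1$ and a continuous subbundle $E$ of $TM|U$ with $Df(E)\subset E$, such that $Df$ is invertible on $TM/E$ and its exponents there are exactly the positive exponents of $\mu$.
\end{enumerate}
\end{coro}

Case (b) covers local diffeomorphisms with only positive exponents, and attractors with a dominated splitting which separates the positive exponents from the negative ones. For Bernoulli measures of this kind, and ergodic chains, weak stochastic stability is therefore already pathwise.

\begin{coro}\label{cor:circle}
Let $0<\alpha<1$ and let $f$ belong to the class $\sE_\alpha$ of circle maps with neutral fixed points of \cite{SvS}. Under additive noise uniform on $[-\eps,\eps]$, the absolutely continuous invariant probability measure of $f$ is pathwise stochastically stable.
\end{coro}

\begin{rema}
Strong stochastic stability is known for many other non-uniformly expanding maps \cite{BaV,AV,Sh}, and the Main Theorem turns such a result into a pathwise one whenever the noise is regular and the measure is Bernoulli. For dissipative maps we do not prove that $\mu_\eps$ converges, and we obtain no rate in (2) or (3).
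\end{rema}

Kifer \cite{Ki1,Ki2} proved convergence of entropy for uniformly hyperbolic attractors and expanding maps. Ornstein and Weiss \cite{OW} proposed stability in the sense of close joinings and isomorphisms, and discussed it for random perturbations of uniformly hyperbolic systems. The passage from (2) to (3) follows their ideas. A conjecture related to (2), for general maps with additive noise, appears in \cite{OPSZ}.

Outside uniform hyperbolicity, the closest results we know are the following. Ledrappier and Young \cite{LY2} proved that the exponents of a volume preserving diffeomorphism are stable under noise which acts non-degenerately on the derivative. Cowieson and Young \cite{CY} proved that a zero-noise limit of a $C^\infty$ diffeomorphism satisfies the entropy formula if the exponents converge. For $C^\infty$ volume preserving diffeomorphisms and noise of that special kind, (2) can presumably be extracted from these two papers. The Main Theorem uses neither Yomdin's theory nor any control of the exponents of the random system. For conservative flows perturbed by diffusions, strong stochastic stability is proved by Qi, Shen and Yi \cite{QSY}, and Proposition~\ref{prop:elliptic} is a discrete time version of their result.

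\section{Plan of the proof and preliminary definitions}

The main difficulty is to show that noise cannot destroy entropy. A noisy orbit follows a true one for $c\log(1/\eps)$ steps, with $c$ small. On the other hand, one step of the noise leaves only $O(\log(1/\eps))$ information about the past, so the entropy rate can be read off from $K\log(1/\eps)$ steps, with $K$ large. This time scale also plays the central role in \cite{LY2}.

To get from $c$ to $K$, we show that the expansion of the true orbits survives the concatenation of boundedly many pieces, by a simple case of the avalanche principle \cite{GS}. We then convert expansion into entropy by a finite time form of Pesin's inequality. Its proof uses balls of varying radius, as Ma\~n\'e \cite{Ma} does, but it involves no invariant measure and no Oseledets splitting. The idea of paying for small scales with the loss of expansion is familiar from the work of Burguet \cite{Bu} and of Luo and Yang \cite{LuY}.

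\subsection{Expansion}
A {\em block of length $n$} is the derivative $B$ at a point of a composition of $n$ maps in $\Omega$. Let $s_1(B)\ge\dots\ge s_d(B)$ be its singular values. For $|\gamma|\le1$ put
$$\hB=\wedge(e^{-\gamma n}B),\qquad\phi_\gamma(B)=\log\|\hB\|=\sum_{i=1}^d(\log s_i(B)-\gamma n)^+ .$$
We say that $B$ has a {\em $\tau$-gap} (at $\gamma$) if $|\log s_i(B)-\gamma n|\ge\tau n$ for all $i$. For a function $F$ of $\gamma$, write
$$\nabla_\tau F(\gamma)=\tau^{-1}\big(F(\gamma-2\tau)-2F(\gamma)+F(\gamma+2\tau)\big).$$
With $\Gamma=d(1+\log L)$, the following properties are immediate.
\begin{enumerate}
\item[(P1)] $0\le\phi_\gamma(B)\le\Gamma n$, and $\phi_\gamma(B'B)\le\phi_\gamma(B')+\phi_\gamma(B)$.
\item[(P2)] $\phi_\gamma(B)/n$ is convex and $d$-Lipschitz in $\gamma$. If $\gamma\ge0$ and $B,B'$ have the same length, then $|\phi_\gamma(B)-\phi_\gamma(B')|\le d\|B-B'\|$.
\item[(P3)] If $B$ has a $\tau$-gap, then the second singular value of $\hB$ is at most $e^{-\tau n}\|\hB\|$.
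\item[(P4)] $\nabla_\tau\phi_\gamma(B)\ge0$, and $\nabla_\tau\phi_\gamma(B)\ge n$ if $B$ has no $\tau$-gap.
\end{enumerate}
For (P3), recall that the singular values of $\hB$ are the products of the numbers $e^{-\gamma n}s_i(B)$ over subsets of indices. For (P4), use $(t+r)^+-2t^++(t-r)^+=(r-|t|)^+$.

Consider the stationary process $(X_i,g_i)_{i\in\Z}$, and let $B_{i,j}$ be the derivative of $g_{j-1}\circ\dots\circ g_i$ at $X_i$. Define
$$\psi_\eps(n,\gamma)=\frac1n\E\,\phi_\gamma(B_{0,n}),\qquad\psi_0(n,\gamma)=\frac1n\int\phi_\gamma(Df^n)\,d\mu,$$
and $\Lambda(\gamma)=\int\sum_i(\lambda_i-\gamma)^+d\mu$. By (P4),
\begin{equation}\label{eq:nogap}
\PP(B_{0,n}\text{ has no $\tau$-gap})\le\nabla_\tau\psi_\eps(n,\gamma).
\end{equation}
By the Oseledets theorem, $\psi_0(n,\gamma)\to\Lambda(\gamma)$ as $n\to\infty$. The function $\Lambda(\gamma)$ is convex and $\Lambda(0)=\Lambda$. We call $\gamma$ {\em regular} if $\Lambda(\cdot)$ is differentiable there. All but countably many $\gamma$ are regular, and for these $\nabla_\tau\Lambda(\gamma)\to0$ as $\tau\to0$.

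From now on we assume that $\mu_\eps\to\mu$ weakly. By (N1), $\mu$ is invariant.

\begin{lemma}\label{lem:usc}
For each $N$ we have $\psi_\eps(N,\gamma)\to\psi_0(N,\gamma)$. If $n_\eps\to\infty$, then $\limsup\psi_\eps(n_\eps,\gamma)\le\Lambda(\gamma)$.
\end{lemma}
\begin{proof}
By (N1), $B_{0,N}$ converges in law to $Df^N(Z)$, where $Z$ has law $\mu$. This gives the first statement. The second follows, since $\psi_\eps(n,\gamma)\le\psi_\eps(N,\gamma)+\Gamma N/n$ by (P1).
\end{proof}

\begin{definition}
A family of integers $n_\eps\to\infty$ is {\em lossless} if there is $\gamma_0\in(0,1)$ such that $\psi_\eps(n_\eps,\gamma)\to\Lambda(\gamma)$ for all $\gamma\in(0,\gamma_0)$.
\end{definition}

By Lemma~\ref{lem:usc}, only the lower bound has to be checked. By (P1), a lossless family remains lossless if bounded positive integers are subtracted from it.

\subsection{The Key Estimate}

\begin{theorem}\label{thm:key}
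Assume that there is a lossless family with $\liminf n_\eps/\log(1/\eps)>0$. Then for each $\eta>0$ there is $\delta>0$ such that every finite Borel partition $\cP$ of diameter at most $\delta$ satisfies
$$\liminf_{\eps\to0}h_\eps(\cP)\ge\Lambda-\eta.$$
\end{theorem}

\subsection{Organisation}
Section~\ref{sec:time} constructs lossless families and makes them longer. Section~\ref{sec:volume} contains the finite time Pesin inequality. In Section~\ref{sec:entropy} we prove Theorem~\ref{thm:key} and an upper bound for $h_\eps$. The results stated in the introduction are deduced in Section~\ref{sec:final}.

\subsection{Notation}
The letter $C$ denotes constants which depend only on $M$, $L$ and $\alpha$. For $0<r\le1$ we fix a finite Borel partition $\cQ_r$ of $M$ of diameter at most $r$, such that a set of diameter $R$ meets at most $C(1+R/r)^d$ of its atoms. The Voronoi cells of a maximal $r/2$-separated set will do.

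\section{Estimates associated to the time $\log(1/\eps)$}\label{sec:time}

\subsection{Following a true orbit}
For $a\in(0,1/2]$ put $c(a)=a\alpha/(2\log(4L^2))$, so that $c_0=c(1/2)$.

\begin{lemma}\label{lem:track}
Let $1\le n\le c(a)\log(1/\eps)$. Assume that $\dist(x_0,z)\le\eps^a$ and $\dist_1(g_i,f)\le\eps^a$ for $0\le i<n$, and put $x_{i+1}=g_i(x_i)$. Then $\dist(x_i,f^i(z))\le\eps^{a/2}$ for $i\le n$, and
$$\|D(g_{n-1}\circ\dots\circ g_0)(x_0)-Df^n(z)\|\le1.$$
\end{lemma}
\begin{proof}
By the choice of $c(a)$ we have $(4L^2)^n\le\eps^{-a\alpha/2}$. Induction gives $\dist(x_i,f^i(z))\le(2L)^i\eps^a\le\eps^{a/2}$. Hence $\|Dg_i(x_i)-Df(f^i(z))\|\le2L(2L)^n\eps^{a\alpha}$. Changing one factor at a time, we find that the two products differ by at most $2n(2L^2)^n\eps^{a\alpha}\le(4L^2)^n\eps^{a\alpha}\le1$.
\end{proof}

\begin{coro}\label{cor:track}
\begin{enumerate}
\item If $\mu_\eps\to\mu$ at polynomial scale, with exponent $a\le1/2$, then $n_\eps=\lfloor c(a)\log(1/\eps)\rfloor$ is lossless.
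\item If $n_\eps\to\infty$ and $n_\eps\le c_0\log(1/\eps)$, then
$$\psi_\eps(n_\eps,0)-\frac1{n_\eps}\int\phi_0(Df^{n_\eps})\,d\mu_\eps\to0.$$
\end{enumerate}
\end{coro}
\begin{proof}
By (N1), the probability that $\dist_1(g_i,f)>\eps^{1/2}$ for some $0\le i<n_\eps$ is at most $Ln_\eps\eps^{1/2}$, which tends to zero. For (1), couple $X_0$ with a point $Z$ of law $\mu$, independently of $g_0,g_1,\dots$. Lemma~\ref{lem:track} applies with probability tending to one, so (P1) and (P2) give $\psi_\eps(n_\eps,\gamma)-\psi_0(n_\eps,\gamma)\to0$ for $\gamma\ge0$. For (2), argue in the same way with $z=X_0$ and $a=1/2$.
\end{proof}

\subsection{Concatenating pieces}

\begin{prop}\label{prop:longer}
If $n_\eps$ is lossless, then there is a lossless family $n'_\eps$ with $n'_\eps/n_\eps\to\infty$.
\end{prop}
\begin{proof}
Put $m=m_\eps=\lfloor n_\eps/2\rfloor$. Then $2m$ is lossless, and so is $m$, because $\psi_\eps(m,\gamma)\ge\psi_\eps(2m,\gamma)$. Fix an integer $J\ge2$, a regular $\gamma\in(0,\gamma_0)$, and $\tau>0$ with $\gamma\pm2\tau\in(0,\gamma_0)$. Write $B_j=B_{jm,(j+1)m}$ and
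$$D_j=\phi_\gamma(B_{j+1})+\phi_\gamma(B_j)-\phi_\gamma(B_{j+1}B_j)\ge0 .$$
Then $\E D_j=2m(\psi_\eps(m,\gamma)-\psi_\eps(2m,\gamma))=o(m)$. Let $\mathcal G$ be the event that $B_0,\dots,B_{J-1}$ have $\tau$-gaps and $D_0,\dots,D_{J-2}\le\tau m/(2J)$. By Markov's inequality and \eqref{eq:nogap},
$$\limsup_{\eps\to0}\PP(\mathcal G^c)\le J\,\nabla_\tau\Lambda(\gamma).$$

On $\mathcal G$, by (P3), the map $\hB_j/\|\hB_j\|$ is within $e^{-\tau m}$ of a map $R_j$ of rank one and norm one. So for $m$ large,
$$\|R_{j+1}R_j\|\ge e^{-D_j}-2e^{-\tau m}\ge\tfrac12e^{-\tau m/(2J)} .$$
For maps of rank one and norm one, $\|R_{J-1}\cdots R_0\|=\prod_j\|R_{j+1}R_j\|$. Therefore, for $m$ large,
$$\frac{\|\hB_{J-1}\cdots\hB_0\|}{\prod_j\|\hB_j\|}\ge2^{-J}e^{-\tau m/2}-Je^{-\tau m}\ge e^{-\tau m}.$$
Taking logarithms, and using (P1) on $\mathcal G^c$, we obtain
$$\psi_\eps(Jm,\gamma)\ge\psi_\eps(m,\gamma)-\tau-\Gamma\,\PP(\mathcal G^c).$$
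Let $\eps\to0$ and then $\tau\to0$. Together with Lemma~\ref{lem:usc}, this gives $\psi_\eps(Jm,\gamma)\to\Lambda(\gamma)$. Regular $\gamma$ are dense and all these functions are $d$-Lipschitz, so the convergence is uniform on $(0,\gamma_0)$. Hence $n'_\eps=J_\eps m_\eps$ is lossless if $J_\eps\to\infty$ slowly enough.
\end{proof}

\section{The volume of a set with a given itinerary}\label{sec:volume}

There is no randomness in this section. Fix $\gamma,\tau\in(0,1)$ and an integer $N\ge8/\tau$. Let $n=JN$ and $g_0,\dots,g_{n-1}\in\Omega$. Write $g^i=g_{i-1}\circ\dots\circ g_0$ and $x_i=g^i(x)$. For $0\le j<J$, let $B_j(x)$ be the derivative of $g_{(j+1)N-1}\circ\dots\circ g_{jN}$ at $x_{jN}$, and let $B(x)=Dg^n(x)$. Define
$$\Delta(x)=\sum_{j=0}^{J-1}\phi_\gamma(B_j(x))-\phi_\gamma(B(x)),\qquad G(x)=\#\{j: B_j(x)\text{ has no $\tau$-gap}\}.$$

\begin{prop}\label{prop:volume}
There are $C_1=C_1(M,L,\alpha)$ and $\delta=\delta(M,L,\alpha,\gamma,\tau,N)>0$ with the following property. For every $J$, all maps $g_i\in\Omega$, and every Borel set $S$ with $\diam g^i(S)\le\delta$ for $0\le i<n$,
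$$\int_S\exp\Big(\phi_\gamma(B(x))-C_1\big(\tau^{-1}\Delta(x)+NG(x)\big)\Big)\,dx\le C_14^J .$$
\end{prop}

It is important that $C_1$ does not depend on $\tau$ or $N$. The proof occupies the rest of this section. We divide $S$ into classes and estimate the volume of each class.

\subsection{Choice of scales}
Let $x\in S$, and let $k$ be the number of singular values of $B(x)$ which exceed $e^{\gamma n}$. Let $u_0$ be the wedge product of corresponding orthonormal right singular vectors, chosen in a Borel way, with $u_0=1$ if $k=0$. Then $|\hB u_0|=\|\hB\|\ge1$. So we can define
$$u_{j+1}=\frac{\hB_ju_j}{|\hB_ju_j|},\qquad\ell_j=\log\frac{\|\hB_j\|}{|\hB_ju_j|}\ge0,$$
and $\sum_j\ell_j=\Delta(x)$. Each $u_j$ is a unit decomposable $k$-vector, and represents a $k$-plane $F_j\subset T_{x_{jN}}M$.

Put $T=\tau N/4$, so that $e^T\ge4$. Let $b_j=\lfloor\ell_j/T\rfloor$ if $B_j$ has a $\tau$-gap, and $b_j=\lfloor\ell_j/T\rfloor+1$ otherwise. With $|b|=\sum_jb_j$ we have
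\begin{equation}\label{eq:b}
\ell_j\le(b_j+1)T,\qquad N|b|\le4\tau^{-1}\Delta(x)+NG(x).
\end{equation}
Define integers $W_j$ by backward induction, and radii $r_j$, by
$$W_J=0,\qquad W_j=\max\{0,\,W_{j+1}+6b_j-1\},\qquad r_j=\delta e^{-W_jT/\alpha}.$$
Put also $W_{-1}=0$ and $r_{-1}=\delta$. Then
\begin{equation}\label{eq:W}
\#\{j:W_j>0\}\le6|b|,\qquad\sum_{j=0}^{J-1}(W_j-W_{j-1})^+\le6|b| .
\end{equation}
Indeed, $W_j-W_{j+1}$ equals $6b_j-1$ if $W_j>0$ and is non-positive otherwise. The sum of these differences over $0\le j<J$ is $W_0\ge0$, which gives the first inequality. For the second, the sequence $W_{-1},\dots,W_J$ begins and ends at $0$. So its total rise equals its total fall, which is at most $6|b|$.

Two points of $S$ belong to the same {\em class} if they have the same sequence $b=(b_j)$ and if, for each $j$ with $W_j>0$, their images under $g^{jN}$ lie in the same atom of $\cQ_{r_j}$. Thus every class $Z$ satisfies $\diam g^{jN}(Z)\le r_j$ for $0\le j<J$.

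\begin{lemma}\label{lem:count}
There are at most $e^{C_2N|b|}$ classes with a given sequence $b$, where $C_2=C_2(M,L,\alpha)$.
\end{lemma}
\begin{proof}
Choose the atoms in order of increasing $j$. Once the earlier ones are chosen, $x_{jN}$ is confined to a set of diameter at most $L^Nr_{j-1}$. If $W_j>0$, this leaves at most
$$C(1+L^Nr_{j-1}/r_j)^d\le C(2L^N)^d\exp\big(dT(W_j-W_{j-1})^+/\alpha\big)$$
choices. If $W_j=0$ there is nothing to choose. Now use \eqref{eq:W} and $T\le N$.
\end{proof}

\subsection{The volume of a class}

\begin{lemma}\label{lem:class}
If $\delta$ is small enough, then for each class $Z$ and each $x\in Z$,
$$|Z|\le C\,2^Je^{-\phi_\gamma(B(x))}.$$
\end{lemma}
\begin{proof}
We use the objects $k,u_j,F_j,\ell_j$ attached to $x$. If $k=0$, then $\phi_\gamma(B(x))=0$ and there is nothing to prove. Let $k\ge1$ and $A_i=Dg_i(x_i)$. There is $\rho=\rho(M,L)\in(0,1)$ such that the maps $\tilde g_i=\exp_{x_{i+1}}^{-1}\circ g_i\circ\exp_{x_i}$ are defined on the ball $|v|<\rho$ and satisfy $\|D\tilde g_i(v)-A_i\|\le C_3|v|^\alpha$ there, with $C_3=C_3(M,L,\alpha)$. We require $L^N\delta<\rho$.

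Call a sequence of linear maps $A_i'\colon T_{x_i}M\to T_{x_{i+1}}M$ {\em admissible} if
$$\|A'_i-A_i\|\le C_3(L^Nr_j)^\alpha\quad\text{for }jN\le i<(j+1)N.$$
Let $B'_j$ and $B'$ be the corresponding products. The map $\hB'_j$ depends polynomially on its $N$ factors, and $r_j^\alpha=\delta^\alpha e^{-W_jT}$. So if $\delta$ is small in terms of $N$, then
\begin{equation}\label{eq:pert}
\|\hB'_j-\hB_j\|\le\tfrac1{32}e^{-(W_j+3)T}.
\end{equation}

{\bf Claim.} Let $\Pi$ be the orthogonal projection onto $F_J$. For every admissible sequence,
$$|\det(\Pi B'|F_0)|\ge2^{-J}e^{\phi_\gamma(B(x))}.$$

Put $\kappa_j=\frac14e^{-(W_j+1)T}$. We show by induction that
$$\hB'_{j-1}\cdots\hB'_0u_0=t_j(u_j+y_j),\qquad y_j\perp u_j,\quad|y_j|\le\kappa_j,$$
where $t_0=1$ and $t_{j+1}\ge\frac12t_j|\hB_ju_j|$. Let $R=\hB_j/\|\hB_j\|$ and $R'=\hB'_j/\|\hB_j\|$. Write $p=|Ru_j|=e^{-\ell_j}$ and $\vartheta=\|R'-R\|$, and let $s$ be the second singular value of $R$. We have
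\begin{equation}\label{eq:three}
\kappa_j\le\frac p4,\qquad\vartheta\le\frac{p\kappa_{j+1}}8,\qquad\frac{4s\kappa_j}{p^2}\le\kappa_{j+1}.
\end{equation}
To check these, recall that $p\ge e^{-(b_j+1)T}$ and $W_j\ge W_{j+1}+6b_j-1$. The first inequality holds because $W_j\ge b_j$. The second follows from \eqref{eq:pert}, since $\|\hB_j\|\ge1$ and $W_j+3\ge(W_{j+1}+1)+(b_j+1)$. For the third, $4\le e^T$ gives
$$\frac{4s\kappa_j}{p^2\kappa_{j+1}}\le s\,e^{(4-4b_j)T}.$$
This is at most one if $b_j\ge1$. If $b_j=0$, then $B_j$ has a $\tau$-gap, so $s\le e^{-4T}$ by (P3), and again it is at most one.

By \eqref{eq:three}, the component of $R'(u_j+y_j)$ along $u_{j+1}$ is at least $p-\kappa_j-2\vartheta\ge p/2$. The parallelogram spanned by $Ru_j$ and $Ry_j$ has area at most $s\kappa_j$. So the component of $R'(u_j+y_j)$ orthogonal to $u_{j+1}$ has norm at most $s\kappa_j/p+2\vartheta\le p\kappa_{j+1}/2$. This completes the induction. It gives
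$$e^{-k\gamma n}|\det(\Pi B'|F_0)|=\langle u_J,\hB'u_0\rangle=t_J\ge2^{-J}\prod_j|\hB_ju_j|=2^{-J}\|\hB\|,$$
and the claim follows.

Let $V=\exp_x^{-1}(Z)$. For $v\in V$ put $v_i=\tilde g_{i-1}\circ\dots\circ\tilde g_0(v)$ and $\Psi(v)=\Pi v_n$. Since $\diam g^{jN}(Z)\le r_j$, we have $|v_i|\le L^Nr_j$ for $jN\le i\le(j+1)N$. So the sequence $D\tilde g_i(v_i)$ is admissible. For $v,v'\in V$, the sequence
$$A_i'=\int_0^1D\tilde g_i\big(v'_i+t(v_i-v_i')\big)\,dt$$
is admissible too, and $\Psi(v)-\Psi(v')=\Pi B'(v-v')$.

By the claim, on each slice $V\cap(w+F_0)$ the map $\Psi$ is therefore injective, with Jacobian at least $2^{-J}e^{\phi_\gamma(B(x))}$. Its image lies in the unit ball of $F_J$. By the area formula, the slice has $k$-dimensional volume at most $C2^Je^{-\phi_\gamma(B(x))}$. It remains to integrate over $w$ in the unit ball of $F_0^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
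Lemma~\ref{lem:class} holds for every $x\in Z$, so $\int_Ze^{\phi_\gamma(B(x))}dx\le C2^J$ for each class $Z$. By Lemma~\ref{lem:count},
$$\int_Se^{\phi_\gamma(B(x))-(C_2+1)N|b(x)|}\,dx\le C2^J\sum_be^{-N|b|}=C2^J(1-e^{-N})^{-J}\le C4^J.$$
The proposition follows from \eqref{eq:b}.
\end{proof}

\section{The entropy of the noisy orbits}\label{sec:entropy}

Given a partition $\cP$, we write $Y_i=\cP(X_i)$.

\subsection{Proof of Theorem~\ref{thm:key}}
By Proposition~\ref{prop:longer} we may assume that $n_\eps/\log(1/\eps)\to\infty$. Fix a regular $\gamma\in(0,\gamma_0)$, a small $\tau>0$ and an integer $N\ge8/\tau$. Let $\delta$ be given by Proposition~\ref{prop:volume} and let $\diam\cP\le\delta$. Rounding down, we may assume that $n=n_\eps=JN$.

Let $\mathcal F$ be the $\sigma$-algebra generated by $(X_i)_{i<0}$ and $g_0,\dots,g_{n-1}$. Then
\begin{equation}\label{eq:cond}
n\,h_\eps(\cP)=H(Y_0,\dots,Y_{n-1}\mid Y_{-1},Y_{-2},\dots)\ge H(Y_0,\dots,Y_{n-1}\mid\mathcal F).
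\end{equation}
The map $g_{-1}$ is independent of $\mathcal F$. So by (N2), the conditional law $\nu$ of $X_0$ given $\mathcal F$ has a density $q$, and
$$\nu(q>e^t)\le L\eps^{-L}|\{q>e^t\}|^{1/L}\le L\eps^{-L}e^{-t/L}.$$
Integrating this over $t\ge L^2\log(1/\eps)$ gives
\begin{equation}\label{eq:info}
\int\log q\,d\nu\le L^2\log(1/\eps)+L^2 .
\end{equation}

Given $\mathcal F$, the word $(Y_0,\dots,Y_{n-1})$ is a function of $X_0$. Its level sets form a partition $\mathcal S$ of $M$, and Proposition~\ref{prop:volume} applies to each atom $S$. Let $\Phi$ be the integrand of that proposition divided by $C_14^J$. By Jensen's inequality,
$$\int\log\frac{\Phi(x)\,\nu(\mathcal S(x))}{q(x)}\,d\nu(x)\le\log\sum_{S\in\mathcal S}\nu(S)\int_S\Phi\,dx\le0 .$$
That is, $H_\nu(\mathcal S)\ge\int\log\Phi\,d\nu-\int\log q\,d\nu$. We take expectations. By stationarity and \eqref{eq:nogap},
$$\E\Delta=n\big(\psi_\eps(N,\gamma)-\psi_\eps(n,\gamma)\big),\qquad N\,\E G\le n\nabla_\tau\psi_\eps(N,\gamma).$$
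So \eqref{eq:cond} and \eqref{eq:info} give
\begin{multline*}
h_\eps(\cP)\ge\psi_\eps(n,\gamma)-\frac{C_1}\tau\big(\psi_\eps(N,\gamma)-\psi_\eps(n,\gamma)\big)-C_1\nabla_\tau\psi_\eps(N,\gamma)\\
-\frac{\log4}N-\frac{L^2\log(1/\eps)+L^2+\log C_1}n .
\end{multline*}
The last term tends to zero with $\eps$. Since $n_\eps$ is lossless, Lemma~\ref{lem:usc} yields
$$\liminf_{\eps\to0}h_\eps(\cP)\ge\Lambda(\gamma)-\frac{C_1}\tau\big(\psi_0(N,\gamma)-\Lambda(\gamma)\big)-C_1\nabla_\tau\psi_0(N,\gamma)-\frac{\log4}N .$$
As $N\to\infty$, the right hand side tends to $\Lambda(\gamma)-C_1\nabla_\tau\Lambda(\gamma)$. It therefore exceeds $\Lambda-\eta$ if we choose first $\gamma$ small, then $\tau$ small, and then $N$ large. \qed

\subsection{An upper bound}
The next estimate is needed only for the necessity of \eqref{eq:E}. It is Ruelle's covering argument \cite{Rue}, carried out at the scale $\eps^{1/2}$.

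\begin{prop}\label{prop:ruelle}
Assume that $\mu(\partial\cP)=0$, that $n=n_\eps\to\infty$ and that $n\le c_0\log(1/\eps)$. Then
$$h_\eps(\cP)\le\frac1n\int\phi_0(Df^n)\,d\mu_\eps+o(1).$$
\end{prop}
\begin{proof}
Let $r=\eps^{1/2}$ and $Q_j=\cQ_r(X_{jn})$. By the chain rule for entropy and stationarity,
$$n\,h_\eps(\cP)\le H(Q_1\mid Q_0)+\sum_{i=0}^{n-1}H(Y_i\mid Q_0).$$
In each atom of $\cQ_r$ choose a point at which $\phi_0(Df^n)$ is within $1$ of its infimum on the atom, and let $z$ be the point chosen in $Q_0$. Let $\mathcal G$ be the event that $\dist_1(g_i,f)\le\eps^{3/4}$ for $0\le i<n$. By (N1), $\PP(\mathcal G^c)\le Ln\eps^{1/4}$.

On $\mathcal G$, Lemma~\ref{lem:track} gives $\dist(X_i,f^i(z))\le\eps^{1/4}$. So $Y_i=\cP(f^i(z))$, unless $X_i$ is within $\eps^{1/4}$ of $\partial\cP$. The probability of this exception does not depend on $i$, and it tends to zero because $\mu_\eps\to\mu$. By Fano's inequality, $H(Y_i\mid Q_0)\to0$ uniformly in $i$.

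On $\mathcal G$ we also have $\dist(X_n,f^n(X_0))\le(2L)^n\eps^{3/4}\le r$. By Lemma~\ref{lem:track}, $\|Df^n-Df^n(z)\|\le1$ along a shortest geodesic from $z$ to $X_0$. Hence, in $\R^D$, the point $X_n$ is within $2r$ of the ellipsoid $\{f^n(z)+Df^n(z)w:|w|\le r\}$. This leaves at most $Ce^{\phi_0(Df^n(z))}$ possibilities for $Q_1$. Therefore
$$H(Q_1\mid Q_0)\le\int\phi_0(Df^n)\,d\mu_\eps+C+\PP(\mathcal G^c)\log\#\cQ_r,$$
and the last term tends to zero.
\end{proof}

\section{Pathwise stochastic stability}\label{sec:final}

\subsection{Bernoulli systems}
We use three results from Ornstein's theory, for which see \cite{Or,Rud}. The second is the form of Sinai's factor theorem due to Burton and Rothstein, see \cite{BKS}.
\begin{enumerate}
\item[(O1)] A finite valued stationary process generated by a partition of a Bernoulli system is finitely determined. That is, for each $\eta>0$ there are $r$ and $\zeta>0$ such that any ergodic process on the same alphabet, whose distribution of words of length $r$ and whose entropy are $\zeta$-close to those of the given process, has a joining with it in which the symbols at time zero differ with probability less than $\eta$.
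\item[(O2)] Let $\mathbf X$ be an ergodic system and $\mathbf Y$ a Bernoulli system, both invertible and of the same finite positive entropy. Then the joinings carried by graphs of factor maps $\mathbf X\to\mathbf Y$ are dense among the ergodic joinings, for the topology of convergence on measurable rectangles.
\item[(O3)] Weak Bernoulli processes are Bernoulli. Increasing unions of Bernoulli factors, and factors of Bernoulli systems, are Bernoulli.
\end{enumerate}

\begin{prop}\label{prop:conclude}
If the conclusion of Theorem~\ref{thm:key} holds, then so do statements (1), (2) and (3) of the Main Theorem.
\end{prop}
\begin{proof}
Let $\cP$ and $\cR$ be finite partitions with boundaries of $\mu$-measure zero, with $\cR$ finer than $\cP$. For each $r$, subadditivity of conditional entropy gives
$$h_\eps(\cR)-h_\eps(\cP)\le\tfrac1rH\big(\cR(X_0),\dots,\cR(X_{r-1})\mid\cP(X_0),\dots,\cP(X_{r-1})\big).$$
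The distributions of words of length $r$ converge as $\eps\to0$ to those of $(f,\mu)$. Letting $\eps\to0$ and then $r\to\infty$, we get
\begin{equation}\label{eq:relative}
\limsup_{\eps\to0}\big(h_\eps(\cR)-h_\eps(\cP)\big)\le h_\mu(f,\cR)-h_\mu(f,\cP).
\end{equation}
The case of trivial $\cP$ shows that $\limsup h_\eps(\cR)\le h_\mu(f,\cR)$ for every such $\cR$.

Given $\eta$ and $\cP$, choose $\cR$ so fine that $\liminf h_\eps(\cR)\ge\Lambda-\eta$. With Ruelle's inequality \cite{Rue}, this gives
$$\Lambda-\eta\le h_\mu(f,\cR)\le h_\mu(f)\le\Lambda,$$
which proves (1). Then \eqref{eq:relative} gives $\liminf h_\eps(\cP)\ge h_\mu(f,\cP)-\eta$, which proves (2).

For (3), fix $\eta>0$ and a partition $\cP$ with $\mu(\partial\cP)=0$ and $\diam\cP<\eta$. By (2) and (O1), for all small $\eps$ the $\cP$-processes of the noisy and the true system have a joining in which the symbols at time zero differ with probability less than $\eta$.

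Fix such an $\eps$. By (N2), $H(\cR(X_0)\mid X_{-1})\to\infty$ as the volumes of the atoms of $\cR$ tend to zero. So there is a finite partition $\cR$, finer than $\cP$, with $h_\eps(\cR)>h_\mu(f)$. Let $\mathbf X$ be the process $(\cR(X_i))$. Let $\mathbf Y$ be the product of the natural extension of $(f,\mu)$ with a Bernoulli shift of entropy $h_\eps(\cR)-h_\mu(f)$.

Extend the above joining relatively independently to a joining of $\mathbf X$ and $\mathbf Y$. Both systems are ergodic, so almost every ergodic component is again a joining, and in some component the $\cP$-symbols at time zero differ with probability less than $\eta$. This event is a finite union of rectangles. By (O2), the same inequality holds for the graph of some factor map $\mathbf X\to\mathbf Y$.

Compose this map with the projections $M^\Z\to\mathbf X$ and $\mathbf Y\to M$. We obtain a map $\pi_\eps$ with $\pi_\eps\circ\sigma=f\circ\pi_\eps$ and $(\pi_\eps)_*\PP_\eps=\mu$, and
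$$\int\dist(\pi_\eps(\bfx),x_0)\,d\PP_\eps\le\eta(1+\diam M).$$
Letting $\eta$ tend to zero slowly with $\eps$ proves (3).
\end{proof}

\subsection{Proof of the Main Theorem}
We may decrease $a$ so that $a\le1/2$. Corollary~\ref{cor:track}(1) provides the lossless family required in Theorem~\ref{thm:key}, and Proposition~\ref{prop:conclude} gives (1), (2) and (3).

For the converse, a Doeblin chain converges to its stationary measure in total variation, uniformly in the initial point. So each process $(\cR(X_i))$ is weak Bernoulli, and $(\sigma,\PP_\eps)$ is Bernoulli by (O3). The map $\bfx\mapsto(\pi_\eps(\sigma^i\bfx))_{i\in\Z}$ exhibits the natural extension of $(f,\mu)$ as a factor of this system. By (O3) it is Bernoulli. \qed

\subsection{Hyperbolic zero-noise limits}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Corollary~\ref{cor:track}(2), condition \eqref{eq:E} means that $\psi_\eps(n_\eps,0)\to\Lambda$. Assume this. Since $\mu$ is ergodic and has no zero exponent, $\Lambda(\gamma)$ is affine near $0$. By convexity and Lemma~\ref{lem:usc}, for small $\gamma>0$,
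$$\liminf\psi_\eps(n_\eps,\gamma)\ge2\Lambda-\limsup\psi_\eps(n_\eps,-\gamma)\ge2\Lambda-\Lambda(-\gamma)=\Lambda(\gamma).$$
So $n_\eps$ is lossless, and Theorem~\ref{thm:key} and Proposition~\ref{prop:conclude} give (1), (2) and (3).

Conversely, assume (1) and (2). Proposition~\ref{prop:ruelle} gives $\liminf\psi_\eps(n_\eps,0)\ge h_\mu(f,\cP)$ whenever $\mu(\partial\cP)=0$. The supremum of the right hand side is $h_\mu(f)=\Lambda$. With Lemma~\ref{lem:usc}, this proves \eqref{eq:E}.

Finally, pathwise stability implies (2). Indeed, if $\mu(\partial\cP)=0$, then the probability that $\cP(\pi_\eps(\bfx))\ne\cP(x_0)$ tends to zero, and Fano's inequality applies. For Doeblin chains it also implies the Bernoulli property, as shown above. Since Doeblin chains are ergodic, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
By Lemma~\ref{lem:usc} and Corollary~\ref{cor:track}(2), only the lower bound in \eqref{eq:E} is needed. In case (a) it holds because the integrated sum of the positive random exponents is $\inf_n\psi_\eps(n,0)$.

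In case (b), let $\chi$ be the logarithm of the absolute value of the determinant of $Df$ on $TM/E$, extended continuously from $U$ to $M$. On $U$ we have $\phi_0(Df^n)\ge\sum_{i<n}\chi\circ f^i$. By Lemma~\ref{lem:track} with $z=X_0$, uniformly in $i\le n_\eps$,
$$\int\chi\circ f^i\,d\mu_\eps=\E\,\chi(X_i)+o(1)=\int\chi\,d\mu+o(1)=\Lambda+o(1).\qedhere$$
\end{proof}

\subsection{Volume preserving maps}

\begin{prop}\label{prop:elliptic}
Let $f$ be a volume preserving $C^{1+\alpha}$ map of $\T^d$ with a centred elliptic noise. Then the chains are Doeblin for small $\eps$. If $f$ is ergodic, then $\mu_\eps\to\Leb$ in total variation.
\end{prop}
\begin{proof}
In this proof $C$ may depend on $K$. Let $r=\eps/(2K)$. Given $x$, put $A_0=\{x\}$ and let $A_{i+1}$ be the open $r$-neighbourhood of $f(A_i)$. If $A_{i+1}\ne\T^d$, then some point is at distance exactly $r/2$ from $f(A_i)$, and $A_{i+1}\setminus f(A_i)$ contains the open ball of radius $r/2$ about it. Since $|f(A_i)|\ge|A_i|$, it follows that $A_N=\T^d$ for some $N$ independent of $x$. So any two points are joined by an $r$-pseudo-orbit of length $N$. The transition density is bounded below on $\{(x,y):\dist(f(x),y)<2r\}$, and hence the $N$-step density is bounded below everywhere.

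Let $\varrho\le K\eps^{-d}$ be the density of $\mu_\eps$, let $\varrho'$ be that of $f_*\mu_\eps$, and let $\varrho_h$ be that of $h_*f_*\mu_\eps$, where $h=\mathrm{id}+\eps v$. Then $\varrho=\E\varrho_h$. Write $I(\varrho)=\int\varrho\log\varrho$. Since $f$ preserves volume, $I(\varrho')\le I(\varrho)$. Moreover,
$$I(\varrho_h)=I(\varrho')-\int\varrho'\log\det Dh,\qquad\E\log\det Dh=\eps\,\E\operatorname{div}v+O(\eps^2)=O(\eps^2).$$
Relative entropy dominates the square of the Hellinger distance, so
$$\E\|\sqrt{\varrho_h}-\sqrt\varrho\|_2^2\le\E\int\varrho_h\log(\varrho_h/\varrho)=\E I(\varrho_h)-I(\varrho)\le C\eps^2 .$$
Put $u=\sqrt\varrho$ and $u'=\sqrt{\varrho'}$. Changing variables by $h$ and using $\det Dh=1+O(\eps)$, we get $\E\|u'-u\circ h\|_2^2\le C\eps^2$. By the lower bound on the density of $v(y)$,
$$\int_{|s|<1/K}\|u'-u(\cdot+\eps s)\|_2^2\,ds\le C\eps^2.$$
For $|t|\le1/(2K)$, compare both $u(\cdot+\eps s)$ and $u(\cdot+\eps(s+t))$ with $u'$ and average over $|s|<1/(2K)$. This gives $\|u-u(\cdot+\eps t)\|_2\le C\eps$. Hence $\|u-u(\cdot+y)\|_2\le C(|y|+\eps)$ for all $y$.

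By the Kolmogorov--Riesz theorem, along any sequence $\eps\to0$ the functions $u$ are precompact in $L^2$, so the densities $\varrho$ are precompact in $L^1$. Each limit is an invariant density, and equals $1$ by ergodicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conservative}]
In both cases the chains are Doeblin, so pathwise stability implies the Bernoulli property. Conversely, let $(f,\Leb)$ be Bernoulli. In the first case $\mu_\eps=\Leb$. In the second, $\mu_\eps\to\Leb$ in total variation by Proposition~\ref{prop:elliptic}. So the Main Theorem applies.
\end{proof}

\subsection{Circle maps with neutral fixed points}

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
A map $f\in\sE_\alpha$ is a covering of the circle which is $C^{1+\alpha}$ on each of the arcs cut out by a finite set $P$, and $Df>1$ outside a finite set. By the Main Theorem of \cite{SvS}, it has a unique absolutely continuous invariant probability measure $\mu$, the stationary measure $\mu_\eps$ is unique, and $\mu_\eps\to\mu$ in total variation. In particular $\PP_\eps$ is ergodic. The class $\sE_\alpha$ is closed under iteration, so uniqueness shows that $\mu$ is ergodic for every iterate of $f$. Its exponent is $\Lambda=\int\log Df\,d\mu>0$.

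Since $Df$ may jump at $P$, we check that the proof of Theorem~\ref{thm:key} still applies. Lemma~\ref{lem:usc} holds because $Df$ is bounded and continuous $\mu$-almost everywhere. For $0<\gamma<\Lambda$ and every $n$,
$$\psi_\eps(n,\gamma)\ge\int\log Df\,d\mu_\eps-\gamma,$$
and the right hand side tends to $\Lambda-\gamma=\Lambda(\gamma)$. So every family $n_\eps\to\infty$ is lossless, and Section~\ref{sec:time} is not needed.

Now let $\cP$ refine a partition into short arcs which has the points of $P$ among its endpoints. For a set $S$ with a given itinerary, each $g^i(S)$ lies in one of these arcs. On that arc, $g_i$ agrees with a circle map of uniformly bounded $C^{1+\alpha}$ norm, so Proposition~\ref{prop:volume} applies to $S$. Thus the conclusion of Theorem~\ref{thm:key} holds for such partitions, and this is all that the proof of Proposition~\ref{prop:conclude} requires of it. In particular $h_\mu(f)\ge\Lambda>0$.

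By Ledrappier \cite{Le}, for a piecewise $C^{1+\alpha}$ monotone map with derivative bounded away from zero, an ergodic absolutely continuous measure of positive entropy satisfies $h_\mu(f)=\int\log|Df|\,d\mu$, and it is Bernoulli if it is ergodic for all iterates. The first fact replaces Ruelle's inequality in Proposition~\ref{prop:conclude}. By the second, statement (3) applies.
\end{proof}

\end{document}
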